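\documentclass[twocolumn,prd,nofootinbib]{revtex4}

\usepackage{amsmath,amssymb,bm}
\usepackage{hyperref}

\begin{document}

\title{Measuring the running Planck mass with the astrophysical gravitational wave background: Application to unknown merger rate histories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The astrophysical gravitational wave background (AGWB) depends on a running Planck mass only through its product with the merger rate, so forecasts have had to assume a model for that rate. We remove this assumption. We first obtain the Fisher information of a catalog combined with the residual AGWB when the rate history is an arbitrary function, for any mass function and detector response. The background adds information only if a sum rule predicts it from the detected events, and we give the added term. We then solve the problem in closed form for binary neutron stars of a single chirp mass. We construct an estimator that attains the bound, and an upper limit that stays valid when sources lie beyond the detector horizon. Take idealized Einstein Telescope and Cosmic Explorer benchmarks, one year of data, a local rate of $100\,{\rm Gpc^{-3}yr^{-1}}$ and sources inside the horizon. The sum rule then gives errors of $0.050$ and $0.026$ on the amplitude $c_M$ of the running in No Slip gravity, where $0.27$ and $0.18$ were previously quoted for a fixed rate evolution. With the measured event amplitudes the errors become $0.020$ and $0.008$. This is $18\%$ and $12\%$ more information than any catalog-only analysis can reach in the same model.
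\end{abstract}

\maketitle

\section{Introduction}

Compact binary mergers are now detected in large numbers through their gravitational waves (GWs). Those too faint to be found one by one add up to an astrophysical gravitational wave background (AGWB) \cite{Phinney}. Only upper limits on it exist so far \cite{LVKbg}, but it should be a strong signal for the Einstein Telescope (ET) \cite{ET} and Cosmic Explorer (CE) \cite{CE}.

Its sources lie at cosmological distances, which makes the AGWB a natural place to look for departures from general relativity (GR). In Horndeski gravity \cite{Horndeski} the effective Planck mass can change with time, and its running $\alpha_M$ alters the rate at which a wave loses amplitude \cite{Belgacem,Amendola}. With resolved events, this is tested by comparing distances with redshifts. The redshifts are often inferred from the mass distribution, in what is called the spectral siren method \cite{ChernoffFinn,TaylorGair,Finke,Nanadoumgar,GWTC6cosmo}.

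The use of the AGWB for this test was proposed by Nunes \cite{Nunes}. With the merger rate tied to the star formation rate, he forecast bounds of $0.27$ (ET) and $0.18$ (CE) on the amplitude $c_M$ of the running. The relation between strain and energy density in these theories was examined in \cite{Lobato}. The most recent forecast, by Fraga and Nunes \cite{Fraga}, varies the parameters of a black hole population together with the running. It finds errors of about $0.75$ for ET, $0.31$ for CE and $0.27$ for their network, and a strong degeneracy with the evolution of the merger rate.

The background has also been combined with resolved events, to infer the merger history \cite{Callister} and the Hubble constant \cite{Cousins,Ferraiuolo}. These studies use a parametric rate. Reference \cite{Cousins} reports a gain from the background, while \cite{Ferraiuolo} finds no significant gain in precision. Closest to our construction is \cite{LiYuPan}, where the unresolved neutron star signal is predicted from the detections in order to remove it. Searches that go beyond cross-correlation by fitting templates to faint signals are developed in \cite{SmithTalbot,Boybeyi}.

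Our aim is to measure $c_M$ with the ordinary cross-correlation background and no model for the merger rate. The idea is that the number of detections and the power left unresolved are both proportional to the rate. Their ratio at a given redshift is therefore independent of it, and is a steep function of the GW distance. We turn this into an exact sum rule, and we show that such sum rules account for all the Fisher information that the background amplitude adds to a catalog. To our knowledge, neither result has been given before.

Section \ref{framework} contains the framework and the general information formula. Section \ref{results} gives the explicit solution and the forecasts, and Section \ref{final} concludes. The Appendix treats binaries with a distribution of masses.

\section{Modified gravitational wave background from resolved and unresolved coalescences}
\label{framework}

For Horndeski theories in which GWs travel at the speed of light, tensor modes obey $h''+(2+\alpha_M)\mathcal H h'+k^2h=0$. Here $\alpha_M=d\ln M_*^2/d\ln a$ and $M_*$ is the effective Planck mass. The amplitude decays as $1/(aM_*)$, so the luminosity distance $d_L$ in the waveform is replaced by \cite{Belgacem,Amendola}
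\begin{equation}
D(z)=d_L(z)\,e^{\gamma(z)/2},\qquad
\gamma(z)=\int_0^z\frac{\alpha_M(z')}{1+z'}\,dz' .
\end{equation}
We neglect scalar radiation and assume that $M_*$ has its cosmological value at the source and at the detector. Screening can change this \cite{Dalang}. As is usual for sirens, a source is labeled by the combination $GM_c$ of coupling and chirp mass that enters its waveform.

We use the two models of \cite{Nunes}, and write $s=\partial\ln D/\partial c_M$.
\\

\textbf{Scenario I}: No Slip gravity \cite{Linder}, with $\alpha_M=2c_Ma/(1+2a)^2$. Integration gives $s=z/[3(3+z)]$.
\\

\textbf{Scenario II}: $\alpha_M=c_Ma$, which gives $s=z/[2(1+z)]$.
\\

Each source contributes to the strain spectrum $S_h$ in proportion to $D^{-2}$. The quantity $\Omega_{\rm GW}=2\pi^2f^3S_h/3H_0^2$ is then (see also \cite{Fraga})
\begin{equation}
\label{Omega}
\Omega_{\rm GW}(f)=\frac{f}{\rho_cH_0}\int dz\,\frac{R(z)\,e^{-\gamma(z)}}{(1+z)E(z)}
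\Big\langle\frac{dE_{\rm GW}}{df_s}\Big\rangle ,
\end{equation}
where $R(z)$ is the merger rate density, $E=H/H_0$, and the GR spectrum in brackets is evaluated at $f_s=(1+z)f$.\footnote{If $M_c\propto G^{-p}$, with $G\propto e^\gamma$, the inspiral weight is $e^{(2-5p)\gamma/3}$. Equation (\ref{Omega}) is the case $p=1$. The factor $e^{5\gamma/3}$ of \cite{Nunes} is the emission part of the case $p=0$, without the damping. The conjecture made there, that $\alpha_M>0$ always raises the signal, thus fails for $p>2/5$.}

Equation (\ref{Omega}) is unchanged at every frequency under
\begin{equation}
\gamma\to\gamma+\delta\gamma,\qquad R\to R\,e^{\delta\gamma}.
\end{equation}
With a free rate, the mean spectrum alone says nothing about $\alpha_M$. In the inspiral band, where $\Omega_{\rm GW}\propto f^{2/3}$, a free local rate is already enough to make the Fisher matrix singular. We must therefore bring in the resolved events.

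Consider two identical, aligned detectors with unit overlap and independent noise of spectrum $S_n$, observing for a time $T$. Events with single-detector signal-to-noise ratio (SNR) $\rho$ above $\rho_{\rm th}$ are cataloged and removed. In the inspiral band every source has $4|\tilde h|^2/S_n=\rho^2W(f)$, where $W\propto f^{-7/3}/S_n$ and $\int Wdf=1$. The optimal cross-correlation \cite{AllenRomano} of the remaining data $d_1,d_2$ is
\begin{equation}
B=\frac{4\Delta f}{\rho_{\rm th}^2}\,{\rm Re}\!\int \frac{W\tilde d_1\tilde d_2^{\,*}}{S_n}\,df,
\qquad \frac1{\Delta f}=\int W^2df .
\end{equation}
For a weak background this equals
\begin{equation}
\label{B}
B=\sum_{\rm missed}\frac{\rho_i^2}{\rho_{\rm th}^2}+n,\qquad
\sigma_n^2\equiv{\rm Var}(n)=\frac{2T\Delta f}{\rho_{\rm th}^4},
\end{equation}
with $n$ Gaussian. Thus $B$ is the amplitude of the residual AGWB in convenient units.

Our general result uses only the following model, in which $\theta$ denotes $c_M$ and any other parameters of interest.
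\\

i) Mergers form a Poisson process with finite mean measure $\nu(d\zeta)$, where $\zeta$ stands for redshift and mass.
\\

ii) A merger is either detected, giving data $y$ with density $p_\theta(y|\zeta)$, or missed. The integral of $p_\theta$ is the detection probability. The mean contribution of a merger to $B$, counting zero if it is detected, is $b_\theta(\zeta)$.
\\

iii) The likelihood of $B$ is Gaussian, as in \cite{Callister,Cousins,Ferraiuolo}. Its variance $\sigma^2$ includes the shot noise of the missed events and is held at its fiducial value. Detected and missed events are independent Poisson processes, so $B$ is independent of the catalog.
\\

The catalog has intensity $\lambda(y)=\int p_\theta\,d\nu$, and the mean of $B$ is $\bar B=\int b_\theta\,d\nu$. Our ignorance of the population is described by variations $\nu\to(1+\epsilon a)\nu$, with $a$ in a linear space $\mathcal A$ of bounded functions. A free rate corresponds to all functions $a(z)$. A free rate and a free mass function correspond to all sums $a_1(z)+a_2(M_c)$. Define
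\begin{equation}
Ka=\frac1\lambda\int a\,p_\theta\,d\nu,\qquad
\langle\phi,\psi\rangle=\int\phi\,\psi\,\lambda\,dy ,
\end{equation}
and let $S=\partial_\theta\ln\lambda$, assumed to have finite norm. The Fisher matrix marginalized over the population is given by
\begin{align}
\label{Fdef}
\delta\theta^TF\,\delta\theta=\inf_{a\in\mathcal A}\Big[&\|\delta\theta\cdot S+Ka\|^2\nonumber\\
&+\frac1{\sigma^2}\Big(\delta\theta\cdot\partial_\theta\bar B+\int b_\theta\,a\,d\nu\Big)^2\Big].
\end{align}
The catalog-only matrix $F^{\rm cat}$ is the same expression without the second term.

We call a weight $\phi(y)$ of finite norm a \emph{sum rule} if
\begin{equation}
\label{sumrule}
\langle\phi,Ka\rangle=\int b_\theta\,a\,d\nu\qquad\text{for all }a\in\mathcal A .
\end{equation}
For a free rate, this says that $\sum_i\phi(y_i)$ and $B$ receive the same mean contribution from every redshift. The mean of their difference then vanishes whatever the rate may be.
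\\

\textbf{Result 1}: \emph{If no sum rule exists, $F=F^{\rm cat}$. Otherwise, with $\phi_0$ the sum rule of least norm,}
\begin{gather}
\label{main}
F=F^{\rm cat}+\frac{\Delta\,\Delta^T}{\sigma^2+V},\\
V=\|\phi_0\|^2,\qquad \Delta=\partial_\theta\bar B-\langle\phi_0,S\rangle .\nonumber
\end{gather}

To prove this, let $\mathcal R$ be the closure of $K\mathcal A$. Split $\delta\theta\cdot S=S_\parallel+S_\perp$ into parts in $\mathcal R$ and orthogonal to it, so that $\delta\theta^TF^{\rm cat}\delta\theta=\|S_\perp\|^2$.

Suppose that a sum rule exists. By (\ref{sumrule}), all sum rules have the same projection on $\mathcal R$. That projection is itself a sum rule, so it is $\phi_0$. The function $\psi=S_\parallel+Ka$ runs over a dense subset of $\mathcal R$, and the bracket in (\ref{Fdef}) becomes
\begin{equation}
\|S_\perp\|^2+\|\psi\|^2+\frac{(\delta\theta\cdot\Delta+\langle\phi_0,\psi\rangle)^2}{\sigma^2}.
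\end{equation}
Its minimum is at $\psi=-(\delta\theta\cdot\Delta)\,\phi_0/(\sigma^2+V)$, which gives (\ref{main}).

Suppose now that none exists. If $|\int b_\theta a\,d\nu|$ were bounded by a constant times $\|Ka\|$, the Riesz theorem would provide one. Hence there is a sequence $a_j$ with $\|Ka_j\|\to0$ and $\int b_\theta a_j\,d\nu=1$. Adding a fixed multiple of $a_j$ to any $a$ cancels the second term of (\ref{Fdef}), and changes the first by an amount that tends to zero. So $F=F^{\rm cat}$, and the proof is complete. This alternative is an instance of the criterion for estimable functionals in \cite{vdV}.

One consequence is immediate. If the rate is free at redshifts where no source can be detected, a variation $a$ supported there has $Ka=0$ but changes $\bar B$, and no sum rule exists. This is the situation of present detectors. For them, any gain from the background amplitude, such as that in \cite{Cousins}, must come from the rate model or from the positivity of the rate. The situation changes once the horizon encloses the population. For the orientation law used below, the Appendix shows that a sum rule then exists for every mass function, known or not.

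\section{Results and Discussions}
\label{results}

We now evaluate (\ref{main}) for binary neutron stars, with three inputs.
\\

1 - The SNR is $\rho=\rho_{\rm th}\,w/t$. Here $w\in(0,1)$ is the orientation factor and $t\propto D/\mathcal M_z^{5/6}$, with $\mathcal M_z$ the redshifted chirp mass. The horizon is at $t=1$. For the density of $w$ we use Finn's fit \cite{Finn},
\begin{equation}
q(w)=20\,w(1-w)^3 .
\end{equation}
We neglect errors in $\rho$ and $\mathcal M_z$, so an event is detected if $w>t$.
\\

2 - All binaries have the same source-frame chirp mass. Then $x=\ln\mathcal M_z$ labels the redshift and $t=t_\theta(x)$. In general $s=\partial_\theta\ln t$ at fixed $x$. The Appendix extends the sum rule to a mass function of finite width.
\\

3 - The expected number of mergers $N(dx)$ is an \emph{arbitrary} measure on a range where $t\le t_{\rm max}<1$.
\\

The detection probability and the first two moments of the contribution of one merger to $B$ are
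\begin{align}
P(t)&=\int_t^1\! q\,dw=(1-t)^4(1+4t),\\
b(t)&=\int_0^t\!\frac{w^2}{t^2}\,q\,dw=5t^2-12t^3+10t^4-\tfrac{20}7t^5,\\
b_2(t)&=\int_0^t\!\frac{w^4}{t^4}\,q\,dw=\tfrac{10}3t^2-\tfrac{60}7t^3+\tfrac{15}2t^4-\tfrac{20}9t^5 .
\end{align}
From these we form
\begin{gather}
k=\frac bP,\qquad v=b_2+\frac{b^2}P,\nonumber\\
g=P\,t\,k'=t\,q(t)(1+k)-2b,\label{functions}\\
\mathcal I=\frac{5(1-t)^2(1+6t+3t^2)}{1+4t}.\nonumber
\end{gather}
The function $k$ is the unresolved power per detected event. It is an inverse-probability weight of the Horvitz--Thompson type \cite{HT}.
\\

\textbf{Result 2}: \emph{At the true $\theta$, and for every rate history, the statistic}
\begin{equation}
\label{Z}
Z(\theta)=B-\sum_{\rm detected}k\big(t_\theta(x_i)\big)
\end{equation}
\emph{has zero mean. Its variance is $\Sigma^2$, its mean gradient is $-\Delta$, and $F=F^{\rm cat}+\Delta\Delta^T/\Sigma^2$, where}
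\begin{gather}
\Sigma^2=\sigma_n^2+\int v\,dN,\qquad \Delta=\int s\,g\,dN,\nonumber\\
F^{\rm cat}=\int s\,s^T\,\mathcal I\,dN .\label{closed}
\end{gather}
\emph{In both scenarios $\Delta>0$ for $\theta=c_M$, so the background strictly improves on the catalog. The bound $F$ is attained without knowledge of $N$.}
\\

The detected chirp masses are Poisson with mean measure $P\,dN$. By Campbell's theorem, the sum in (\ref{Z}) has mean $\int b\,dN=\bar B$, variance $\int(b^2/P)\,dN$ and mean gradient $\int sg\,dN$. It is independent of $B$, whose variance is $\sigma^2=\sigma_n^2+\int b_2\,dN$. This gives the moments of $Z$, with no Gaussian approximation for the shot noise.

For the Fisher matrix, note that $Ka=a(x)$, so $\mathcal R$ consists of the functions of $x$ and $\phi_0=k$. The ratio $r=\rho/\rho_{\rm th}$ has density $t\,q(tr)$, and its score is
\begin{equation}
S=s\Big(5-\frac3{1-w}\Big),\qquad w=t\,r .
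\end{equation}
Since $\int_t^1Sq\,dw=s\,tP'$, the vector in (\ref{main}) is $\int s\,t(b'-kP')\,dN=\int sg\,dN$. The part $S_\perp$ is $S$ minus its mean over detections at the same $x$. Using
\begin{align}
\int_t^1\frac{q\,dw}{1-w}&=\tfrac53(1-t)^3(1+3t),\\
\int_t^1\frac{q\,dw}{(1-w)^2}&=\tfrac{10}3(1-t)^2(1+2t),
\end{align}
we find $\int_t^1S_\perp S_\perp^Tq\,dw=s\,s^T\mathcal I$, which proves (\ref{closed}).

To see that $g>0$, write $b=20t^2\int_0^1\xi^3(1-t\xi)^3d\xi$. This gives $tb'/b\ge2-3t/(1-t)$. Also $-tP'/P=20t^2/[(1-t)(1+4t)]$, and hence
\begin{equation}
\frac{d\ln k}{d\ln t}\ge2+\frac{t(8t-3)}{(1-t)(1+4t)}\ge\frac{55}{32}.
\end{equation}
The last step holds because the numerator is at least $-9/32$ and is negative only for $t<3/8$, where the denominator is at least one. As $s>0$ for $z>0$, it follows that $\Delta>0$ and that $Z$ decreases with $c_M$.

Finally, let $U=\sum_iS_\perp(y_i)$. This is the score of the SNRs conditional on the chirp masses, and it does not involve $N$. It has zero mean given the $x_i$, so it is uncorrelated with $Z$. Its covariance and minus its mean gradient both equal $F^{\rm cat}$. For the left side of
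\begin{equation}
\label{estimator}
U(\theta)+\frac{\Delta}{\Sigma^2}\,Z(\theta)=0,
\end{equation}
both therefore equal $F$, and the root has large-sample covariance $F^{-1}$. The coefficients can be taken from the data, since $\sum_i\partial_\theta k$ and $\sigma_n^2+\sum_iv/P$ are unbiased estimates of $\Delta$ and $\Sigma^2$. This completes the proof.

The equation $Z(c_M)=0$ is already a measurement, with error $\Sigma/\Delta$. It uses only the background and the list of chirp masses, and needs no distance estimate for any event. The gain over the catalog can be large near the horizon. For a thin shell with $t\to1$ and negligible $\sigma_n$, one has $g^2/v\simeq80(1-t)^2$ and $\mathcal I\simeq10(1-t)^2$, so that $F/F^{\rm cat}\to9$.

Input 3 fails if some mergers lie beyond the horizon, and Result 1 then leaves no two-sided gain. However, such mergers can only increase $B$, so a one-sided bound survives. Fix $\beta>0$ and $x_{\rm max}$ in advance, and define
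\begin{align}
\kappa(t)&=\frac1{P(t)}\int_0^t\big(1-e^{-\beta w^2/t^2}\big)\,q\,dw,\\
Q(\theta)&=e^{-\beta B-\beta^2\sigma_n^2/2}\!\!\prod_{x_i\le x_{\rm max}}\!\!\big[1+\kappa(t_\theta(x_i))\big].
\end{align}
Consider values of $\theta$ with $t_\theta(x_{\rm max})<1$.
\\

\textbf{Result 3}: \emph{The probability that $Q\ge1/\alpha$ at the true $\theta$ is at most $\alpha$. This holds for every $T$, every rate history including sources beyond the horizon, and any further non-negative contribution to $B$.}
\\

Indeed, dropping non-negative terms from $B$ only increases $Q$, so we may keep just the noise and the missed events with $x\le x_{\rm max}$. The noise gives $\langle e^{-\beta n}\rangle=e^{\beta^2\sigma_n^2/2}$. By the generating functional of a Poisson process, the missed events give a factor $\exp(-\int P\kappa\,dN)$ and the product gives $\exp(+\int P\kappa\,dN)$. The three are independent, so $\langle Q\rangle\le1$. Markov's inequality finishes the proof, as for any e-value \cite{VovkWang}.

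For small $\beta$, $\ln Q\simeq-\beta Z-\beta^2\Sigma^2/2$. With $\beta=\sqrt{2\ln(1/\alpha)}/\Sigma$, computed for a fiducial rate, the test rejects $Z<-\sqrt{2\ln(1/\alpha)}\,\Sigma$. It therefore sets an upper limit on $c_M$, which is the relevant direction in Scenario I. Extra emission weakens this limit but cannot invalidate it.

\begin{table*}
\caption{Benchmark population and the functions in (\ref{functions}). The numbers of mergers $N_j$ are in units of $10^3$ per year, for $R_0=100\,{\rm Gpc^{-3}yr^{-1}}$. Also $Y=d\ln d_L/d\ln(1+z)$.}
\label{tab:input}
\begin{ruledtabular}
\begin{tabular}{ccccc|cccc|cccc}
 & & & & & \multicolumn{4}{c|}{ET} & \multicolumn{4}{c}{CE}\\
$z_j$ & $N_j$ & $s$ (I) & $s$ (II) & $Y$ & $t$ & $g$ & $v$ & $\mathcal I$ & $t$ & $g$ & $v$ & $\mathcal I$\\ \hline
0.25 & 3.5 & 0.0256 & 0.100 & 5.674 & 0.132 & 0.119 & 0.045 & 4.547 & 0.075 & 0.044 & 0.016 & 4.827\\
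0.75 & 30 & 0.0667 & 0.214 & 2.854 & 0.365 & 0.611 & 0.292 & 2.942 & 0.208 & 0.253 & 0.102 & 4.071\\
1.25 & 62 & 0.0980 & 0.278 & 2.220 & 0.555 & 1.203 & 0.808 & 1.616 & 0.316 & 0.489 & 0.220 & 3.302\\
1.75 & 73 & 0.1228 & 0.318 & 1.926 & 0.710 & 2.018 & 2.442 & 0.742 & 0.405 & 0.718 & 0.362 & 2.650\\
2.5 & 105 & 0.1515 & 0.357 & 1.694 & & & & & 0.511 & 1.043 & 0.633 & 1.905\\
3.5 & 46 & 0.1795 & 0.389 & 1.532 & & & & & 0.621 & 1.487 & 1.216 & 1.213\\
4.5 & 20 & 0.2000 & 0.409 & 1.439 & & & & & 0.708 & 2.003 & 2.397 & 0.751\\
5.5 & 9.5 & 0.2157 & 0.423 & 1.379 & & & & & 0.779 & 2.676 & 5.223 & 0.445\\
\end{tabular}
\end{ruledtabular}
\end{table*}

For the forecasts we expand around GR and fix $H_0=70$ km/s/Mpc and $\Omega_m=0.31$, as in \cite{Nunes}. We take $\rho_{\rm th}=8$, and horizons $z_h=3$ for ET and $z_h=10$ for CE, in line with the reach quoted in \cite{Finke}. Thus $t=\ell(z)/\ell(z_h)$, with $\ell=d_L/(1+z)^{5/6}$. We adopt the round value $\Delta f=100$ Hz, for which $\sigma_n^2=1.541\times10^6$ in one year. For comparison, white noise above a cutoff $f_0$ gives $\Delta f=33f_0/16$.

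The size of the errors depends on the true population, although the estimator does not. We use the shells of Table \ref{tab:input}, of width $0.5$ below $z=2$ and $1$ above. Their counts follow from the midpoint rule for the Madau--Dickinson form \cite{MD},
\begin{equation}
R(z)\propto\frac{(1+z)^{2.7}}{1+[(1+z)/2.9]^{5.6}},\qquad R(0)=R_0 .
\end{equation}
For ET we stop at $z=2$, as in \cite{Nunes}, and for CE at $z=6$. All the forecasts are finite sums over this table, and no simulation is involved.

For one year and $R_0=100\,{\rm Gpc^{-3}yr^{-1}}$, the ET sums are
\begin{gather}
\textstyle\sum Nv=2.37\times10^5,\quad \Delta=(2.66,\,7.16)\times10^4,\nonumber\\
F^{\rm cat}=(0.218,\,1.742)\times10^4,
\end{gather}
where pairs refer to Scenarios I and II. For CE they are
\begin{gather}
\textstyle\sum Nv=2.63\times10^5,\quad \Delta=(5.23,\,11.96)\times10^4,\nonumber\\
F^{\rm cat}=(1.262,\,7.837)\times10^4 .
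\end{gather}
All of these scale as $R_0T$. Table \ref{tab:results} lists the resulting errors. The highest rate there is the one used in \cite{Nunes} and is shown only for comparison. The absence of new neutron star mergers has since lowered the estimate considerably \cite{GWTC6pop}, and even the middle value may be optimistic.

\begin{table}
\caption{Errors on $c_M$ at $1\sigma$ for one year, with the rate history free. The columns are the sum rule alone ($\Sigma/\Delta$), the best catalog-only analysis, and the joint estimator (\ref{estimator}). $R_0$ is in ${\rm Gpc^{-3}yr^{-1}}$, and all errors scale as $T^{-1/2}$.}
\label{tab:results}
\begin{ruledtabular}
\begin{tabular}{lr|ccc|ccc}
 & & \multicolumn{3}{c|}{Scenario I} & \multicolumn{3}{c}{Scenario II}\\
 & $R_0$ & Rule & Cat. & Joint & Rule & Cat. & Joint\\ \hline
ET & 30 & 0.159 & 0.0391 & 0.0380 & 0.059 & 0.0138 & 0.0135\\
 & 100 & 0.050 & 0.0214 & 0.0197 & 0.019 & 0.0076 & 0.0070\\
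 & 1000 & 0.0074 & 0.0068 & 0.0050 & 0.0028 & 0.0024 & 0.0018\\ \hline
CE & 30 & 0.081 & 0.0162 & 0.0159 & 0.035 & 0.0065 & 0.0064\\
 & 100 & 0.026 & 0.0089 & 0.0084 & 0.011 & 0.0036 & 0.0034\\
 & 1000 & 0.0039 & 0.0028 & 0.0023 & 0.0017 & 0.0011 & 0.0009\\
\end{tabular}
\end{ruledtabular}
\end{table}

The bounds on $|c_M|$ in \cite{Nunes} are $(0.27,0.20)$ for ET and $(0.18,0.12)$ for CE, with the shape of $R(z)$ and the neutron star rate both fixed. With both free, the sum rule alone gives errors 5 to 11 times smaller at $R_0=100$, and more than 35 times smaller at the rate of that work. In the parametrization of \cite{Fraga}, $|s|=\int_0^zdz'/[(1+z')E^2]$. This exceeds the $s$ of Scenario II in every shell, so the errors for that model are below our Scenario II values. These comparisons involve different inputs. We use the detected chirp masses and a simplified noise model, while \cite{Fraga} uses black holes and varies their mass parameters.

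The comparison with resolved sirens is made within a single model. In Scenario I, the background raises the information of the best catalog-only analysis by $6\%$, $18\%$ and $83\%$ for the three ET rates, and by $4\%$, $12\%$ and $52\%$ for CE. At realistic rates the gain is therefore modest, and the catalog supplies most of the joint information.

The chirp mass need not be known in advance. Adding its logarithm to $\theta$, with $s=-Y$, the joint errors at $R_0=100$ become $(0.036,0.014)$ for ET and $(0.016,0.0073)$ for CE.

The two-sided errors require the residual to be well accounted for. An unmodeled fraction $\epsilon$ of $\bar B$ shifts the sum rule estimate by $\epsilon\bar B/\Delta$. Here $\bar B=4.4\times10^4$ for ET and $8.6\times10^4$ for CE at $R_0=100$, so the shift is about $1.6\,\epsilon$ in Scenario I. Imperfect subtraction of loud events is one such contribution \cite{Zhou}, and emission from beyond the last shell is another. Continuing our benchmark rate to higher redshift would add a few per cent for CE and much more for ET. Unless that emission is constrained independently, the appropriate statement for ET is the upper limit of Result 3.

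\section{Final remarks}
\label{final}

The mean AGWB cannot separate a running Planck mass from the merger history. We have shown that it becomes a probe of $\alpha_M$, with no model for that history, when it is compared with the detected events through a sum rule. Equation (\ref{main}) gives the full Fisher information of this combination for any mass function and detector response, and it applies equally to the Hubble constant. For neutron stars of a single chirp mass we obtained the solution in closed form, an estimator that attains it, and an upper limit valid for any observation time.

Our numbers are benchmarks. They assume aligned detectors, an analytic orientation law, exact subtraction, and a mass function of zero width that does not evolve. In a real analysis $P$ and $b$ would be measured with injections, and the weight $\phi_0$ would be found by solving (\ref{sumrule}) for the actual mass function. We have not evaluated the errors for a broad mass function, and doing so is the natural next step.

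\section*{Appendix: Binaries with a distribution of masses}

We keep input 1 and let $m$, the logarithm of the source-frame chirp mass, have any distribution of bounded support. With $u=\ln(1+z)$, we have $x=m+u$ and $t\propto De^{-5x/6}$. We assume that the redshifts are bounded, that $D$ is smooth and increasing in $z$, and that all sources have $t\le t_{\rm max}<1$. Let $\chi(t)$ be a smooth function equal to one for $t\le t_{\rm max}$ and zero near $t=1$.

The basic tool is an exact inversion of the orientation average. For a smooth function $\Gamma(x,t)$ that vanishes near $t=1$, define the bounded weight
\begin{equation}
\phi_\Gamma=\frac{\eta^6}{120}\,\frac{\partial^4}{\partial\eta^4}\Big[\frac{\Gamma(x,\eta)}{\eta^2}\Big],\qquad \eta=\frac{\rho_{\rm th}}\rho .
\end{equation}
For detected events, $\eta=t/w$ has density $20t^2(\eta-t)^3/\eta^6$ on $(t,1)$. The mean contribution of a source with given $(x,t)$ to $\sum_i\phi_\Gamma$ is thus
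\begin{equation}
\label{inversion}
\frac{t^2}6\int_t^1(\eta-t)^3\,\frac{\partial^4}{\partial\eta^4}\Big[\frac{\Gamma}{\eta^2}\Big]d\eta=\Gamma(x,t),
\end{equation}
by Taylor's theorem about $\eta=1$. This has three consequences.
\\

i) \emph{A sum rule exists for every mass function.} Take $\Gamma=b(t)\chi(t)$. By (\ref{inversion}), $\phi_\Gamma$ reproduces the mean contribution of each source to $B$, so (\ref{sumrule}) holds for every $\mathcal A$. Equation (\ref{main}) then applies, with $V\le\|\phi_\Gamma\|^2$.
\\

ii) \emph{The statistic (\ref{Z}) can be made exact for a known mass function of small width.} Write $m=\bar m+\mu$, where $\mu$ has zero mean and variance $\sigma_m^2$. Let $t_0(u)$ be the value of $t$ for $\mu=0$, extended smoothly to slightly negative $u$. Suppose the support of $\mu$ is small enough that $t_0(u+\mu)$ stays in a closed subinterval of $(-1/4,1)$, where $k$ is smooth. A source contributes on average
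\begin{equation}
J(u,\mu)=b(t)-P(t)\,k\big(t_0(u+\mu)\big)
\end{equation}
to $Z$, where $t=t_0(u)e^{-5\mu/6}$. Since $J(u,0)=0$ and $\mu$ has zero mean, the mass average $\bar J(u)$ is $O(\sigma_m^2)$, and so are its derivatives with respect to $u$ and $\theta$.

For a trial $\theta$, the pair $(x,t)$ determines $D$ and hence $u$. Set $\Gamma=\bar J(u(x,t))\chi(t)$, with $\bar J$ extended smoothly beyond the last redshift. By (\ref{inversion}), $Z-\sum_i\phi_\Gamma$ has exactly zero mean for every rate history. Its variance and mean gradient differ from those in Result 2 by $O(\sigma_m^2)$. The sum rule errors of Table \ref{tab:results} are thus the narrow-width limit of an exact estimator.
\\

iii) \emph{The information on $c_M$ remains positive when the rate and a non-evolving mass function are both free.} This is the spectral siren mechanism, here using SNRs only. Let $\omega(u)=s/(d\ln D/du)$, and take $\Gamma=(\omega-\bar\omega)(m-\bar m)\chi$. The bars denote population means, and $u$ and $m$ are expressed through $(x,t)$ at the fiducial $\theta$.

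Because $u$ and $m$ are independent, $\langle\phi_\Gamma,Ka\rangle=\int\Gamma a\,d\nu=0$ for all $a=a_1(u)+a_2(m)$. A change $\delta c_M$ shifts the inferred $u$ by $\omega\,\delta c_M$ and the inferred $m$ by $-\omega\,\delta c_M$. Hence $\langle\phi_\Gamma,S\rangle=-N_{\rm tot}{\rm Var}(\omega)$, where $N_{\rm tot}=\int d\nu$. The Cauchy--Schwarz inequality gives
\begin{equation}
F\ge F^{\rm cat}\ge\frac{[N_{\rm tot}{\rm Var}(\omega)]^2}{\|\phi_\Gamma\|^2}.
\end{equation}
This is positive whenever $\omega$ is not constant over the population.

\end{document}
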